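\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathbf s}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\on}{\operatorname}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}

\begin{document}

\title{Lax Pairs on Algebraic Curves and the Painlev\'e Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Painlev\'e conjecture predicts that solutions of a soliton equation
have no singularities other than poles away from the characteristics. We
prove a global form of this statement for Lax pairs whose spectral
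parameter lies on a curve of any genus, under a nondegeneracy condition
at the poles. In particular, every local holomorphic solution of the
fully anisotropic Landau--Lifshitz equation, or of the elliptic
Krichever--Novikov equation, continues meromorphically to the whole plane
of the space variable. No boundary condition is imposed. The continuation
has order of growth at most $4$ for the first equation and at most $3$
for the second. The same theorem applies to the vector Landau--Lifshitz
equations, whose curves have arbitrarily large genus, and to the
Drinfeld--Sokolov flows of any simple Lie algebra whose degree is prime
to the Coxeter number.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\subsection{Background.}

A solution of the heat equation which is holomorphic near a point of
$\C^2$ is automatically an entire function of the space variable $x$.
Nonlinear equations usually lose this property completely, since their
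solutions acquire branch points. Soliton equations are expected to retain
it, except that poles are allowed. This expectation is known as the
Painlev\'e conjecture. Ablowitz, Ramani and Segur \cite{ARS} stated it
for the ordinary differential equations obtained by reduction from a
soliton equation, and Weiss, Tabor and Carnevale \cite{WTC} carried it
over to the partial differential equations themselves. The familiar
Painlev\'e test produces Laurent series solutions, but it does not
exclude singularities of other kinds.

Meromorphy is well understood for solutions which are given by a linear
integral equation or a Riemann--Hilbert problem. This is the case for the
solutions studied by McLeod and Olver \cite{MO}, for the Segal--Wilson
solutions \cite{SW}, and for isomonodromic deformations
\cite{Miw,Ma}. An arbitrary germ of a solution comes with no such
description. Domrin \cite{D1} overcame this difficulty for equations of
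the form
\begin{equation}\label{zc}
U_t-V_x+[U,V]=0
\end{equation}
in which $U$ is linear and $V$ is polynomial in a parameter $z\in\C$,
with constant diagonal leading terms. He showed that the formal
scattering data of a local solution lie in a Gevrey class, and solved the
inverse problem in that class. His results cover the KdV and nonlinear
Schr\"odinger equations and many of their relatives (see \cite{D3}), and
the possible growth of the resulting functions is discussed in
\cite{D2}. Domrin, Shumkin and Suleimanov \cite{DSS} deduced the
meromorphy of solutions for a large class of reductions. They single out
the continuation of local solutions as the main obstacle to treating
further equations.

Two basic soliton equations lie outside this theory, because their
spectral parameter runs over an elliptic curve. One is the
Landau--Lifshitz equation
\begin{equation}\label{LL}
\s_t=\s\times\s_{xx}+\s\times J\s,\qquad \langle\s,\s\rangle=1,
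\end{equation}
where $J$ is a diagonal matrix with distinct entries \cite{Sk}. The
other is the Krichever--Novikov equation
\begin{equation}\label{KN}
u_t=u_{xxx}-\frac32\,\frac{u_{xx}^2-q(u)}{u_x},
\end{equation}
where $q$ is a polynomial of degree three or four with simple roots
\cite{KN}. No differential substitution connects \eqref{KN} with KdV
\cite{SSY}. Curves of higher genus occur as well. Golubchik and Sokolov
\cite{GS} found that the equation
\begin{equation}\label{GS}
\s_t=\Big(\s_{xx}+\frac32\langle\s_x,\s_x\rangle\s\Big)_x
-\frac32\langle\s,J\s\rangle\s_x,\qquad \langle\s,\s\rangle=1,
\end{equation}
for a vector with $n\geq3$ components and $J$ as above, has a Lax pair on
a curve of genus $1+(n-3)2^{n-2}$. To our knowledge, the Painlev\'e
property of general solutions has not been established for any of these
three equations.

\subsection{The Present Work.}

We prove a continuation theorem for Lax pairs on an arbitrary compact
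Riemann surface (Theorem~\ref{main}). Its hypothesis concerns only the
formal neighborhoods of the poles. There $U$ and $V$ are required to
become block diagonal, with poles of orders $l<m$ and with nondegenerate
leading terms. Its conclusion is that the wave function, suitably
normalized, is meromorphic for all $x\in\C$ and has order at most
$2m/(m-l)$.

It follows that every solution which is holomorphic on a bidisc
$\Delta\times\Theta$ extends meromorphically to $\C\times\Theta$ in each
of the following cases:
\begin{enumerate}
\item[(1)] the Landau--Lifshitz equation \eqref{LL}, with order in $x$
at most $4$;
\item[(2)] the vector equations \eqref{GS}, with order at most $3$;
\item[(3)] the Krichever--Novikov equation \eqref{KN}, with order at
most $3$;
\item[(4)] the $m$th Drinfeld--Sokolov equation of any simple Lie
algebra, for $m>1$ prime to the Coxeter number, with order at most
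$2m/(m-1)$.
\end{enumerate}
This settles the Painlev\'e conjecture for these equations.

The proof has three steps.
\begin{enumerate}
\item[(1)] We replace the divergent series which diagonalizes the Lax
pair by a smooth function of the spectral parameter, whose failure to be
holomorphic is exponentially small.
\item[(2)] For $x$ in a disc of radius $R$, we derive a Fredholm equation
for the polar parts of the wave function. It is posed on circles which
shrink as $R$ grows, and this is the source of the growth estimate.
\item[(3)] We remove the remaining gauge freedom, using either a finite
symmetry group of the Lax pair or a frame at one of the poles.
\end{enumerate}
The general plan, a Gevrey estimate followed by the Fredholm alternative,
is due to Domrin. Gevrey estimates of the kind needed in the first step
go back to Sibuya \cite{Si}, and their expression through almost
holomorphic functions to Dyn'kin \cite{Dy}. The second step is arranged
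so that it needs neither a global spectral coordinate nor a vacuum
solution to be dressed, and this is why the genus plays no role.

\subsection{Summary of Contents.}

In \S~\ref{Lax} we describe the class of Lax pairs, and give a criterion
for belonging to it which involves only leading coefficients. The
analysis near one pole occupies \S~\ref{local}, and the continuation
theorem is proved in \S~\ref{global}. The four families of equations are
treated in \S~\ref{examples}, which ends with the consequences for
reductions and with comments on the hypotheses.

\subsection{Conventions.}\label{conventions}

We fix a bidisc $\Omega=\Delta\times\Theta$ with coordinates $(x,t)$,
where $\Delta$ is centered at $0$. The form $\langle\,,\rangle$ on $\C^n$
is the standard bilinear one. The letters $C,c$ denote positive constants
which may change from line to line.

For $\rho>0$, let $\M_\rho$ be the set of functions $f$, holomorphic near
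$\{0\}\times\Theta$, with the following two properties:
\begin{enumerate}
\item[(1)] $f$ extends meromorphically to $\C\times\Theta$;
\item[(2)] for every $t\in\Theta$, the germ $f(\cdot,t)$ extends to a
meromorphic function on $\C$ with Nevanlinna characteristic
$T(r,f(\cdot,t))=O(r^\rho)$.
\end{enumerate}
By the standard properties of the characteristic \cite{H}, $\M_\rho$ is
a ring. It is stable under $\pa_x$, and under division by those of its
elements which have no zeros on $\{0\}\times\Theta$. We say that a matrix
belongs to $\M_\rho$ if its entries do.

\section{Lax Pairs on a Curve.}\label{Lax}

In this section we state our hypothesis on the poles of a Lax pair. It
asks for a formal gauge of the kind introduced by Drinfeld and Sokolov
\cite{DS}. The use of this gauge as a formal abelian reduction at a point
of an arbitrary curve is developed in \cite{BF}.

\subsection{Types of Poles.}

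Let $X$ be a compact connected Riemann surface and $D\subset X$ a
nonempty finite set. A \emph{Lax pair} consists of two $N\times N$
matrix functions $U,V$, holomorphic on $\Omega\times(X\setminus D)$ with
poles along $\Omega\times D$, which satisfy \eqref{zc}. Gauge
transformations are written
$$U^G=G\inv UG-G\inv G_x,\qquad V^G=G\inv VG-G\inv G_t.$$
They preserve \eqref{zc}. The \emph{wave function} $\Phi(x,t,Q)$ is the
solution of
$$\Phi_x=U\Phi,\qquad \Phi|_{x=0}=1.$$
It is holomorphic and invertible on $\Omega\times(X\setminus D)$. We
often write it as $\Phi(Q)$.

\subsubsection{Definition.}\label{type}
Let $0\leq l<m$ be integers. A point $P\in D$ has \emph{type $(l,m)$} if
there exist
\begin{enumerate}
\item[$\bullet$] a root $\ze$, of some order $h\geq1$, of a local
coordinate centered at $P$,
\item[$\bullet$] an invertible meromorphic matrix germ $S(\ze)$,
independent of $x$ and $t$,
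\item[$\bullet$] a formal series $\wh G=G_0+G_1\ze+\cdots$ with
coefficients holomorphic on $\Omega$ and with $G_0$ invertible,
\item[$\bullet$] a decomposition $\C^N=\bigoplus E_a$, with projectors
$\pi_a$,
\end{enumerate}
such that
\begin{equation}\label{normal}
U^{\wh GS}=p(\ze)=\sum_a p_a(\ze)\pi_a,\qquad
V^{\wh GS}=\ze^{-m}(v+O(\ze)),\quad v=\sum_a v_a\pi_a.
\end{equation}
Here the $p_a$ are distinct polynomials in $\ze\inv$ of degree at most
$l$ without constant term, and the $v_a$ are distinct complex numbers. We
call $G_0$ the \emph{frame at $P$}, and denote it also by $G_P$.

\subsubsection{}\label{blocks}
We write $Z^d$ and $Z^o$ for the block diagonal and the off--diagonal
parts of a matrix $Z$ with respect to $\bigoplus E_a$. Block diagonal
matrices commute with $p$ and $v$, and $\on{ad}v$ is invertible on
off--diagonal matrices.

The series $V^{\wh GS}$ is block diagonal. Indeed, by \eqref{zc} its
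$(a,b)$ block $V_{ab}$ satisfies $\pa_xV_{ab}=(p_a-p_b)V_{ab}$. For
$a\neq b$ the factor $p_a-p_b$ has a pole, and a comparison of orders in
$\ze$ gives $V_{ab}=0$.

\subsection{A Criterion.}

When $l=1$ the series $\wh G$ is supplied by the usual dressing
recursion. We need to know that it remains free of poles after
conjugation by $S$.

\subsubsection{Lemma.}\label{criterion}
Let $\ze^h$ be a local coordinate at $P$, and let $F$ be an invertible
holomorphic matrix on $\Omega$. Let
$S=\on{diag}(\ze^{k_1},\dots,\ze^{k_N})$, where the $k_i$ are integers
with $|k_i-k_j|<h$. Suppose that
$$U^{FS}=\ze\inv(u_0+O(\ze)),\qquad V^{FS}=\ze^{-m}(v+O(\ze)),\qquad
m\geq2,$$
where $u_0$ and $v$ are constant diagonalizable matrices with the same
eigenspaces. Then $P$ has type $(1,m)$.

\subsubsection{Proof.}
Let the $E_a$ be these eigenspaces, and write
$U^{FS}=\ze\inv u_0+\sum_{i\geq0}U_i\ze^i$. For
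$M=\sum_{j\geq0}M_j\ze^j$, the equation $M_x=U^{FS}M-\ze\inv Mu_0$ reads
$$[u_0,M_0]=0,\qquad \pa_xM_j=[u_0,M_{j+1}]+\sum_{i=0}^jU_iM_{j-i}.$$
The block diagonal part of the second equation is a linear differential
equation for $M_j^d$, and its off--diagonal part determines $M_{j+1}^o$.
So there is a unique solution with $M^d|_{x=0}=1$. Its constant term is
invertible and block diagonal. Hence $U^{FSM}=\ze\inv u_0$, while
$V^{FSM}$ still has leading term $\ze^{-m}v$.

Let $\omega=e^{2\pi i/h}$ and $g=S(\omega)$. We have
$U^{FS}(\omega\ze)=g\inv U^{FS}(\ze)g$. In particular
$gu_0g\inv=\omega u_0$, so $g$ permutes the $E_a$. It follows that
$gM(\omega\ze)g\inv$ satisfies the same equation and normalization as
$M$, and therefore equals $M$. Thus $SMS\inv$ is a series in $\ze^h$. Its
entries have order greater than $-h$, so it has no pole. Its determinant
is the unit $\det M$. We may therefore take $\wh G=FSMS\inv$.

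\section{The Wave Function near a Pole.}\label{local}

In this section we fix a pole $P$ of type $(l,m)$ with $h=1$, and a point
$t_0\in\Theta$. We construct a model for the essential singularity of
$\Phi$ at $P$. The model is only smooth in $\ze$, but it is entire in
$x$.

\subsection{The Riccati Equation.}

Choose an integer $k\geq0$ with $\|S\|\,\|S\inv\|\leq C|\ze|^{-k}$ near
$0$, and set
$$\nu=k+l+1.$$
Let $G$ be the sum of the terms of $\wh G$ of degree at most $k+\nu$.
Then $(GS)\inv\wh GS=1+O(\ze^{\nu+1})$. By \eqref{normal} and
\S~\ref{blocks}, the convergent Lax pair $U'=U^{GS}$, $V'=V^{GS}$ has
the form
\begin{equation}\label{prepared}
U'=p+O(\ze^{\nu-l}),\qquad V'=\ze^{-m}(v+\ze B),\qquad B^o=O(\ze^\nu),
\end{equation}
with $B$ holomorphic. Fix $r\leq1/4$ so small that, on a neighborhood of
the polydisc $|x|,|t-t_0|,|\ze|\leq2r$, these expansions hold, $G$ is
invertible, and $S^{\pm1}$ are holomorphic for $\ze\neq0$.

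Let $Y$ be off--diagonal. Separating the two parts of the matrix
$V'(1+Y)-Y_t$, we find that $(V')^{1+Y}$ is block diagonal precisely when
$Y=\mathcal F(Y)$, where
$$\mathcal F(Y)=(\on{ad}v)\inv\Big(\ze^mY_t+\ze\,Y(B+BY)^d
-\ze\,(B+BY)^o\Big).$$
Put $Y_0=0$ and $Y_{j+1}=\mathcal F(Y_j)$. These functions are
holomorphic on the polydisc. We have $Y_1=O(\ze^{\nu+1})$, and
$\mathcal F$ raises the order of a difference by at least one. Hence
\begin{equation}\label{vanishing}
Y_j-Y_{j-1}=O(\ze^{\nu+j}),
\end{equation}
and the $Y_j$ converge formally to a solution $\wh Y$ of
$\wh Y=\mathcal F(\wh Y)$.

\subsubsection{}\label{Udiag}
The series $(U')^{1+\wh Y}$ is also block diagonal. Indeed, by
\eqref{zc} its off--diagonal part $Z$ satisfies
$Z_t=[(V')^{1+\wh Y},Z]$. If $Z$ were nonzero, its leading coefficient
would commute with $v$, which is impossible.

\subsubsection{Lemma.}\label{iteration}
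There is an $\ep\in(0,r]$ with the following property. Set
$\ep_n=\ep n^{-1/m}$. Then for all $n\geq1$ and $0\leq j\leq n$,
$$\|Y_j\|\leq\tfrac12|\ze|^\nu\qquad\text{for}\quad
|x|\leq2r,\quad|t-t_0|\leq r,\quad|\ze|\leq\ep_n.$$

\subsubsection{Proof.}
Fix $n$. We prove the inequality by induction on $j$, on the larger disc
$|t-t_0|\leq r(2-j/n)$. Suppose it holds for some $j<n$. On the next disc
Cauchy's inequality gives $\|\pa_tY_j\|\leq(n/r)|\ze|^\nu$. Moreover
$|\ze|^m\leq\ep^m/n$ and $\|B^o\|\leq C|\ze|^\nu$. Therefore
$$\|Y_{j+1}\|\leq C(\ep^m/r+\ep)|\ze|^\nu,$$
with $C$ independent of $j$, $n$ and $\ep$. It remains to take $\ep$
small.

\subsection{An Almost Holomorphic Gauge.}\label{smooth}

By Lemma~\ref{iteration}, \eqref{vanishing} and the Schwarz lemma,
\begin{equation}\label{differences}
\|Y_j-Y_{j-1}\|\leq2^{-j}|\ze|^\nu\qquad\text{for}\quad|\ze|\leq\ep_j/2.
\end{equation}
Choose a smooth function $\theta:\C\to[0,1]$ which equals $1$ for
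$|\ze|\leq1/4$ and $0$ for $|\ze|\geq1/2$. For $0<|\ze|\leq\ep/4$ define
$$Y=\sum_{j\geq1}\theta(\ze/\ep_j)(Y_j-Y_{j-1}),\qquad W=GS(1+Y).$$
The sum is locally finite, so $Y$ is smooth, and it is holomorphic in
$(x,t)$. We write $\db$ for $\pa/\pa\bar\ze$.

\subsubsection{Lemma.}\label{almost}
For $|x|\leq r$, $|t-t_0|\leq r$ and $0<|\ze|\leq\ep/4$ we have
$$\|Y\|\leq|\ze|^\nu,\qquad \|U^W-p\|\leq C|\ze|^{k+1},\qquad
\|\db Y\|+\|(U^W)^o\|\leq Ce^{-c|\ze|^{-m}}.$$

\subsubsection{Proof.}
The first inequality follows from \eqref{differences}, and it holds for
$|x|\leq2r$. Hence $\|Y_x\|\leq C|\ze|^\nu$ for $|x|\leq r$. The second
inequality now follows from \eqref{prepared} and the identity
\begin{equation}\label{UY}
(U')^{1+Y}-p=(1+Y)\inv\big([p,Y]+(U'-p)(1+Y)-Y_x\big).
\end{equation}

Given $\ze$, let $n$ be the largest integer with $|\ze|\leq\ep_n/4$. It
is the integer part of $(\ep/(4|\ze|))^m$, so that
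$2^{-n}\leq2e^{-c|\ze|^{-m}}$. At $\ze$ the cutoffs with $j\leq n$ equal
$1$ and have zero derivative. The derivatives of the other cutoffs are
bounded by $C/|\ze|$. So \eqref{differences} gives
$$\|\db Y\|\leq C2^{-n},\qquad \|Y-Y_n\|\leq2^{-n}|\ze|^\nu.$$
Put $U_{(n)}=(U')^{1+Y_n}$. The last estimate, Cauchy's inequality in $x$
and \eqref{UY} show that $\|U^W-U_{(n)}\|\leq C2^{-n}$.

Finally, apply \eqref{UY} to $Y_n$. By Lemma~\ref{iteration}, the
function $U_{(n)}^o$ is holomorphic on the disc of radius $\ep_n$, and is
bounded there independently of $n$. By \eqref{vanishing} and
\S~\ref{Udiag}, it vanishes at the origin to order at least $n$. The
Schwarz lemma gives $\|U_{(n)}^o\|\leq C4^{-n}$ at our point $\ze$. This
proves the third inequality.

\subsection{The Model.}

For every $x\in\C$ we set
$$\gamma(x,t,\ze)=W(0,t,\ze)\,e^{xp(\ze)}\,W(0,t,\ze)\inv,\qquad
A=-(\db\gamma)\gamma\inv.$$
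These functions are entire in $x$ and holomorphic in $t$.

\subsubsection{Proposition.}\label{model}
Let $|t-t_0|\leq r$.
\begin{enumerate}
\item[(1)] For all $x\in\C$ and $0<|\ze|\leq\ep/4$,
$$\|\gamma^{\pm1}\|\leq C|\ze|^{-k}\exp\big(C|x||\ze|^{-l}\big),\qquad
\|A\|\leq C\exp\big(C|x||\ze|^{-l}-c|\ze|^{-m}\big).$$
\item[(2)] For $|x|\leq r$,
$$\lim_{\ze\to0}\Phi\gamma\inv=G_P(x,t)\,G_P(0,t)\inv.$$
\end{enumerate}

\subsubsection{Proof.}
The bound on $\gamma^{\pm1}$ follows from the choice of $k$. Since $G$,
$S$ and $p$ are holomorphic for $\ze\neq0$, each term of $\db\gamma$
contains a factor $\db Y$. The bound on $A$ then follows from
Lemma~\ref{almost}, a power of $|\ze|$ being absorbed by decreasing $c$.

To prove (2), write $U^W=p+Z^d+Z^o$. We omit the arguments $t$ and $\ze$.
Then
$$\Phi=W(x)\,e^{xp}\,\Xi\,W(0)\inv,\qquad\text{where}\quad
\Xi_x=(Z^d+e^{-xp}Z^oe^{xp})\,\Xi,\quad \Xi(0)=1.$$
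Let $\Xi_0$ be the solution of $\pa_x\Xi_0=Z^d\Xi_0$ with $\Xi_0(0)=1$.
It is block diagonal, so it commutes with $p$. By Lemma~\ref{almost} and
Gronwall's inequality along the segment $[0,x]$,
$$\|\Xi_0-1\|\leq C|\ze|^{k+1},\qquad
\|\Xi-\Xi_0\|\leq C\exp\big(C|\ze|^{-l}-c|\ze|^{-m}\big).$$
Since $l<m$, we obtain
$$e^{xp}\,\Xi\,e^{-xp}=\Xi_0+e^{xp}(\Xi-\Xi_0)e^{-xp}=1+O(|\ze|^{k+1}).$$
We also have $Y=O(|\ze|^{k+1})$. Therefore
$$\Phi\gamma\inv=G(x)\,S\big(1+O(|\ze|^{k+1})\big)S\inv G(0)\inv
=G(x)G(0)\inv+O(|\ze|),$$
which proves (2).

\section{Meromorphic Continuation.}\label{global}

In this section we combine the models at the various poles into a single
linear equation. The wave function satisfies this equation for small
$x$, while the equation itself makes sense on a disc of any prescribed
radius.

\subsection{The Continuation Theorem.}

\subsubsection{Theorem.}\label{main}
Let $(U,V)$ be a Lax pair on $X$ such that every $P\in D$ has a type
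$(l_P,m_P)$, and put
$$\rho=\max_{P\in D}\frac{2m_P}{m_P-l_P}.$$
Then for all $Q_0,Q\in X\setminus D$ and all $P\in D$, the matrices
$$\Phi(Q_0)\inv\Phi(Q)\qquad\text{and}\qquad\Phi(Q_0)\inv G_P$$
belong to $\M_\rho$.

\subsubsection{}
We may assume that $h=1$ at every pole. Indeed, let $h'$ be a common
multiple of the orders $h$, and choose a meromorphic function on $X$ with
a simple zero at each point of $D$. Adjoining an $h'$th root of this
function gives a connected covering of $X$. At the point above $P$ there
is a local coordinate $\ze'$ with $\ze=(\ze')^{h'/h}$. Pulling back the
Lax pair multiplies $l_P$ and $m_P$ by $h'/h$. It changes neither $\rho$
nor the matrices in the theorem.

From now on we fix $Q_0$ and put $\Psi=\Phi(Q_0)\inv\Phi$, so that
$\Psi(Q_0)=1$. We also fix $t_0\in\Theta$, and a number $r$ for which
Proposition~\ref{model} holds at all the poles. Let $\Theta'$ be the disc
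$|t-t_0|<r$. The index $P$ is omitted when only one pole is involved.

\subsection{Polar Parts.}

After rescaling the coordinates, we may suppose that the discs
$|\ze_P|\leq2$ are defined, are disjoint, and do not contain $Q_0$. For a
holomorphic function $\varphi$ on $X\setminus D$, let $\varphi_{P,j}$ be
the coefficient of $\ze^{-j}$ in its Laurent series at $P$.

\subsubsection{Lemma.}\label{polar}
There are continuous functions $e_{P,j}$ on $X\setminus D$, for $P\in D$
and $j\geq1$, such that every holomorphic function $\varphi$ on
$X\setminus D$ is given by
$$\varphi=\varphi(Q_0)+\sum_{P,j}\varphi_{P,j}\,e_{P,j}.$$
For $0<\delta\leq1$ we have $|e_{P,j}|\leq C\delta^{-j}$ outside the disc
$|\ze_P|<\delta$, with $C$ independent of $j$ and $\delta$.

\subsubsection{Proof.}
There is a linear operator $\mathcal G$ from smooth $(0,1)$--forms on $X$
to functions, bounded for the supremum norms, such that
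$\mathcal G\db f=f-f(Q_0)$ for every smooth $f$. One obtains it by
composing $\db^*$ with the Green operator of a metric on $X$, and
subtracting the value at $Q_0$. Let $\chi_P$ be a smooth function
supported in $|\ze_P|<2$ and equal to $1$ on $|\ze_P|\leq1$. Put
$$e_{P,j}=\chi_P\ze_P^{-j}-\mathcal G(\ze_P^{-j}\db\chi_P).$$
The second term is bounded independently of $j$, which gives the
estimate. The function $\varphi-\sum\varphi_{P,j}\chi_P\ze_P^{-j}$ is
smooth on $X$, and applying $\mathcal G\db$ to it gives the formula.

\subsection{The Fredholm Equation.}

Let $R$ be large, and let $\Omega_R=\{|x|<R\}\times\Theta'$. The
constants below do not depend on $R$. At each pole we choose the radius
$$\delta=\kappa R^{-1/(m-l)},$$
where $\kappa>0$ is a small constant. For $|x|<R$ and $|\ze|\leq2\delta$
we have $|x||\ze|^{-l}\leq(2\kappa)^{m-l}|\ze|^{-m}$. By
Proposition~\ref{model},(1), we can fix $\kappa$ so that on $\Omega_R$
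\begin{equation}\label{Asmall}
\|A\|\leq Ce^{-c|\ze|^{-m}}\qquad\text{for}\quad0<|\ze|\leq2\delta.
\end{equation}
In particular, $A$ extends continuously to $\ze=0$. Since
$R\delta^{-l}=\kappa^{-l}R^{m/(m-l)}$, the same proposition gives a
number $\beta\geq1$ such that, on $\Omega_R$ and at every pole,
\begin{equation}\label{beta}
\|\gamma^{\pm1}\|\leq\beta\quad\text{for}\quad
\delta/4\leq|\ze|\leq2\delta,\qquad\qquad\log\beta\leq CR^{\rho/2}.
\end{equation}

\subsubsection{Inside the discs.}\label{eta}
Consider the Cauchy transform
$$\mathcal Cf(\ze)=\frac1\pi\int_{|w|\leq2\delta}\frac{f(w)}{\ze-w}\,d^2w$$
on continuous functions in the disc $|\ze|\leq2\delta$. Its norm is at
most $C\delta$. By \eqref{Asmall}, the operator
$\eta\mapsto\mathcal C(\eta A)$ has norm at most $1/2$ on $\Omega_R$ once
$R$ is large. Let $\vartheta(\ze)=\theta(\ze/(4\delta))$, with $\theta$
as in \S~\ref{smooth}. Then $\db\vartheta$ is supported in the annulus
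$\delta\leq|\ze|\leq2\delta$ and is bounded by $C/\delta$.

For a continuous matrix function $\varphi$ on this annulus, we define
$\eta[\varphi]$ to be the unique continuous solution of
\begin{equation}\label{etaeq}
\eta-\mathcal C(\eta A)=\mathcal C\big(\varphi\gamma\inv\db\vartheta\big).
\end{equation}
It satisfies $\|\eta[\varphi]\|\leq C\beta\|\varphi\|$ in the supremum
norms. By the Neumann series, the operator
$\varphi\mapsto\eta[\varphi]$ depends holomorphically on
$(x,t)\in\Omega_R$.

\subsubsection{Lemma.}\label{reproduce}
For $|x|<r$ and $t\in\Theta'$ we have
$$\Psi=\eta[\Psi]\,\gamma\quad\text{for}\quad0<|\ze|\leq\delta,\qquad
\qquad\Phi(Q_0)\inv G_P=\eta[\Psi]\big|_{\ze=0}\,G_P(0,t).$$

\subsubsection{Proof.}
Put $\psi=\Psi\gamma\inv$. By Proposition~\ref{model},(2), it extends
continuously to $\ze=0$, with value $\Phi(Q_0)\inv G_P\,G_P(0,t)\inv$.
Away from the origin it is smooth and satisfies $\db\psi=\psi A$. Hence
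$$\db(\vartheta\psi)=\vartheta\psi A+\Psi\gamma\inv\db\vartheta.$$
The Cauchy--Pompeiu formula gives
$\vartheta\psi=\mathcal C\db(\vartheta\psi)$; the puncture contributes
nothing because $\psi$ is bounded. Thus $\vartheta\psi$ solves
\eqref{etaeq} with $\varphi=\Psi$, and so $\eta[\Psi]=\vartheta\psi$.

\subsubsection{The operator.}
Let $\mathcal H$ be the Hilbert space of square summable families
$y=(y_{P,j})$ of $N\times N$ matrices, indexed by $P\in D$ and $j\geq1$.
To $y\in\mathcal H$ we attach the function
$$\varphi_y=\sum_{P,j}y_{P,j}\,(\delta_P/2)^j\,e_{P,j}.$$
By Lemma~\ref{polar}, it is defined outside the discs $|\ze_P|<\delta_P$
and is bounded there by $C\|y\|$. In the other direction, to a continuous
matrix function $\varphi$ on the union of the annuli we attach the family
$$(\Ll\varphi)_{P,j}=\frac{(2/\delta_P)^j}{2\pi i}
\oint_{|\ze|=\delta_P/4}\eta_P[\varphi]\,\gamma_P\,\ze^{j-1}\,d\ze.$$
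By \eqref{beta} and \S~\ref{eta},
\begin{equation}\label{rows}
\|(\Ll\varphi)_{P,j}\|\leq C\beta^2\,2^{-j}\|\varphi\|.
\end{equation}
Define $\K y=\Ll\varphi_y$. This is a bounded operator on $\mathcal H$
which depends holomorphically on $(x,t)\in\Omega_R$.

Now let $|x|<r$, and put $y_{P,j}=(2/\delta_P)^j\Psi_{P,j}$. This family
lies in $\mathcal H$, since the polar part of $\Psi$ at $P$ is an entire
function of $\ze\inv$. Lemma~\ref{polar} says that $\Psi=1+\varphi_y$,
and Lemma~\ref{reproduce} says that $y=\Ll\Psi$. We conclude that
\begin{equation}\label{fredholm}
(1-\K)\,y=\Ll1\qquad\text{for}\quad|x|<r,\quad t\in\Theta'.
\end{equation}

\subsubsection{Lemma.}\label{determinant}
The operator $\K$ is of trace class. The determinant $\tau=\det(1-\K)$
and the operator $\tau\cdot(1-\K)\inv$ are holomorphic on $\Omega_R$, and
both are bounded there by $\exp(CR^\rho)$. Moreover $\tau(0,t)=1$.

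\subsubsection{Proof.}
Let $d=N^2|D|$. The components of $\K$ with $j\leq J$ form an operator of
rank at most $dJ$. By \eqref{rows}, the remaining components form an
operator of norm at most $C\beta^22^{-J}$. So the singular values of $\K$
satisfy $\mu_{dJ+1}\leq C\beta^22^{-J}$ for all $J\geq0$. In particular,
$\K$ is of trace class. The same estimate shows that the truncations
converge to $\K$ in trace norm, uniformly on $\Omega_R$. Hence $\K$ is
holomorphic in that norm.

For any holomorphic family of trace class operators, $\tau$ and
$\tau\cdot(1-\K)\inv$ are holomorphic, and both are bounded by
$\prod_i(1+\mu_i)$ (see \cite{GK}, \S~IV.1 and Theorem~V.5.1). In our
case, by \eqref{beta},
$$\sum_i\log(1+\mu_i)\leq d\sum_{J\geq0}\log(1+C\beta^22^{-J})
\leq C(1+\log\beta)^2\leq CR^\rho.$$

At $x=0$ we have $\gamma=1$ and $A=0$. Then $\eta[\varphi]$ is
holomorphic in $|\ze|<\delta$ for every $\varphi$. So $\Ll=0$ and
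$\tau=1$.

\subsubsection{Proof of Theorem~\ref{main}.}
Take $R$ so large that $Q$ lies outside the discs $|\ze_P|<\delta_P$. For
$|x|<r$ the two matrices in the theorem are
$$1+\varphi_y(Q)\qquad\text{and}\qquad
\eta_P[1+\varphi_y]\big|_{\ze=0}\,G_P(0,t).$$
Let $f$ be an entry of either of them. By \eqref{fredholm}, we have
$\tau y=\tau\cdot(1-\K)\inv\Ll1$. Lemma~\ref{determinant} therefore shows
that $f=\tau_1/\tau$ for $|x|<r$, where $\tau_1$ is holomorphic on
$\Omega_R$ and is bounded by $\exp(CR^\rho)$.

Thus $f$ extends meromorphically to $\Omega_R$. By the identity theorem,
the extensions obtained for different $R$ and $t_0$ agree, and so $f$
extends to $\C\times\Theta$. Now fix $t\in\Theta'$. Since $\tau(0,t)=1$,
the same quotient continues $f(\cdot,t)$ to $|x|<R$, and Jensen's formula
gives $T(R/2,1/\tau)=T(R/2,\tau)$. Hence
$$T(R/2,f)\leq T(R/2,\tau_1)+T(R/2,\tau)\leq CR^\rho$$
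for all large $R$. The theorem is proved.

\subsection{Removing the Gauge.}

The matrices in Theorem~\ref{main} are insensitive to gauge
transformations which are constant along $X$ and trivial at $x=0$. Such a
transformation may have arbitrary singularities in $x$, so some
normalization is needed before $U$ itself can be continued. A reduction
group in the sense of Mikhailov \cite{Mik} provides one.

\subsubsection{Corollary.}\label{reduction}
In the situation of Theorem~\ref{main}, assume that $\on{tr}U=0$. Suppose
that a finite irreducible subgroup $\Gamma\subset GL_N(\C)$ acts on $X$,
preserving $D$, and that $U(gQ)=gU(Q)g\inv$ for all $g\in\Gamma$. Then
$U(Q)$ belongs to $\M_\rho$ for every $Q\in X\setminus D$.

\subsubsection{Proof.}
The wave function has the same symmetry as $U$. By Schur's lemma,
$$F:=\frac1{|\Gamma|}\sum_{g\in\Gamma}\Phi(Q)\inv\Phi(gQ)
=\frac{\on{tr}\Phi(Q)}N\,\Phi(Q)\inv.$$
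By Theorem~\ref{main}, $F$ belongs to $\M_\rho$. It equals $1$ at $x=0$,
so the matrix
$$-F\inv F_x=U(Q)-\pa_x\log\on{tr}\Phi(Q)\cdot1$$
belongs to $\M_\rho$ as well. Its traceless part is $U(Q)$.

\section{Soliton Equations.}\label{examples}

In this section we apply the continuation theorem to the equations listed
in the introduction. The Lax pairs are known, and in each case our task
is to find the type of their poles.

\subsection{The Landau--Lifshitz Equations.}\label{curve}

Let $n\geq3$, and let $J=\on{diag}(J_1,\dots,J_n)$ have distinct entries.
Let $X$ be the compact Riemann surface of the equations
$$\la_a^2=z+J_a,\qquad a=1,\dots,n.$$
It is connected, because no nonempty product of distinct factors $z+J_a$
is a square in $\C(z)$. Let $D$ be the fiber over $z=\infty$. At a point
of $D$, a branch of $z^{-1/2}$ is a local coordinate, and
$\la_a=\pm z^{1/2}+O(z^{-1/2})$.

Let $\sigma_1,\dots,\sigma_n$ be anticommuting matrices with
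$\sigma_a^2=1$ which act irreducibly on $\C^N$. For $n=3$ we take the
Pauli matrices. The $\sigma_a$ are traceless and linearly independent,
and they generate a finite irreducible group $\Gamma$. We let $\sigma_a$
act on $X$ by changing the signs of all the $\la_b$ with $b\neq a$. For
$\xi\in\C^n$ put
$$\xi^\la=\frac12\sum_a\la_a\xi_a\sigma_a.$$
This matrix function on $X$ satisfies $\xi^\la(gQ)=g\,\xi^\la(Q)g\inv$
for $g\in\Gamma$. The anticommutation relations give
\begin{equation}\label{clifford}
[\xi^\la,[\xi^\la,\eta^\la]]=\langle\xi,(z+J)\xi\rangle\,\eta^\la
-\langle\xi,(z+J)\eta\rangle\,\xi^\la.
\end{equation}

\subsubsection{Theorem.}\label{LLthm}
Let $\s$ be a holomorphic vector function on $\Omega$.
\begin{enumerate}
\item[(1)] If $\s$ solves the Landau--Lifshitz equation \eqref{LL}, then
its components belong to $\M_4$.
\item[(2)] If $\s$ solves the equation \eqref{GS}, then its components
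belong to $\M_3$.
\end{enumerate}

\subsubsection{Proof.}
In both cases $U=\s^\la$. In case (1), following \cite{Sk}, we take
$$V=(\s\times\s_x)^\la-\frac i2\sum_a
\frac{\la_1\la_2\la_3}{\la_a}\,s_a\sigma_a.$$
Using $\s\times(\s\times\s_x)=-\s_x$, one finds
$V_x-[U,V]=(\s\times\s_{xx}+\s\times J\s)^\la$, so that \eqref{zc} holds.
In case (2), following \cite{GS}, we take
$$V=U_{xx}+[U,U_x]+\phi\,U,\qquad
\phi=z-\tfrac12\langle\s,J\s\rangle+\tfrac32\langle\s_x,\s_x\rangle.$$
Then \eqref{clifford} gives
$$V_x-[U,V]=U_{xxx}+(\phi\,U)_x-(z+\langle\s,J\s\rangle)U_x
+\langle\s,J\s_x\rangle U,$$
which equals $U_t$ by \eqref{GS}.

Let $P\in D$ and $\ze=z^{-1/2}$, so that
$\la_a=\epsilon_a\ze\inv+O(\ze)$ with $\epsilon_a=\pm1$. The residue of
$U$ is $E=\frac12\sum\epsilon_as_a\sigma_a$, and $E^2=1/4$. The two
eigenbundles of $E$ are holomorphically trivial on the bidisc $\Omega$.
So $F\inv EF$ is constant for some invertible holomorphic matrix $F$. The
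leading term of $V$ is $-i\epsilon_1\epsilon_2\epsilon_3\,\ze^{-2}E$ in
case (1), and $\ze^{-3}E$ in case (2). By Lemma~\ref{criterion} with
$h=1$ and $S=1$, the point $P$ has type $(1,2)$ or $(1,3)$ respectively.
It remains to apply Corollary~\ref{reduction} at a point $Q$ where no
$\la_a$ vanishes.

\subsection{The Krichever--Novikov Equation.}

Here the residues of $U$ are nilpotent, and we need the case $h=2$ of
Definition~\ref{type}.

\subsubsection{Theorem.}\label{KNthm}
Let $q$ be a polynomial of degree three or four with simple roots. Let
$u$ be a holomorphic solution of \eqref{KN} on $\Omega$, with $u_x$
nowhere zero. Then $u$ belongs to $\M_3$.

\subsubsection{Proof.}
The equation keeps its form under M\"obius transformations of $u$, with
$q$ transforming as a binary quartic. Since $u_x\neq0$, every disc
$\Delta\times\{t_0\}$ contains a point where the transformed solution is
finite. The assertion is local in $t$, and does not depend on the origin
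of the $x$--plane, so we may work near such a point. We may therefore
assume that $q=\alpha(1+u^4)+\alpha'u^2$, where $\alpha\neq0$ and
$\alpha'\neq\pm2\alpha$. Equivalently,
$$q(u)=\langle\xi(u),J\xi(u)\rangle,\qquad
\xi(u)=\big(1-u^2,\ i(1+u^2),\ 2u\big),$$
with distinct $J_1,J_2,J_3$. Explicitly, $\alpha=J_1-J_2$ and
$\alpha'=4J_3-2J_1-2J_2$.

We use the curve of \S~\ref{curve} with $n=3$. Put $H=\xi(u)^\la$ and
$w=u_x$, and let primes on $H$ and $q$ denote derivatives in $u$. The
following Lax pair is a matrix form of Adler's B\"acklund transformation
\cite{A}:
$$U=\frac Hw,\qquad V=-2wH''+\frac{2w_x}wH'-\frac2w[H,H']+\phi H,\qquad
\phi=\frac{w_x^2-q}{2w^3}-\frac{w_{xx}}{w^2}.$$
Let us check \eqref{zc}. Since $\langle\xi,\xi\rangle=0$, the identity
\eqref{clifford} gives $[H,[H,H']]=qH'-\frac12q'H$. Also $H'''=0$. Hence
$$V_x-[U,V]=\Big(2\Big(\frac{w_x}w\Big)_x+\phi w+\frac{2q}{w^2}\Big)H'
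+\Big(\phi_x-\frac{q'}{w^2}\Big)H.$$
By \eqref{KN} and its $x$--derivative, the two coefficients are $u_t/w$
and $-w_t/w^2$. So the right hand side is $U_t$.

Both $U$ and $V$ are $\Gamma$--equivariant, and $\Gamma$ permutes the
four points of $D$ transitively. It suffices to consider the point $P$
at which $\la_a=\ze^{-2}+O(\ze^2)$ for all $a$, where $\ze^2=z^{-1/2}$ is
the local coordinate. There $H=\ze^{-2}H_0+O(\ze^2)$, and we introduce
$$H_0=\begin{pmatrix}u&1\\-u^2&-u\end{pmatrix},\quad
F=\begin{pmatrix}1&0\\-u&w\end{pmatrix},\quad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
We have $F\inv H_0F=we$, $F\inv H_0'F=\sigma_3$ and
$F\inv H_0''F=-2f/w$. Consequently
\begin{align*}
U^F&=\ze^{-2}e+f-\on{diag}(0,w_x/w)+O(\ze^2),\\
V^F&=4\ze^{-4}e+\ze^{-2}\Big(4f+\frac{2w_x}w\sigma_3+w\phi\,e\Big)+O(1).
\end{align*}
For $S=\on{diag}(1,\ze)$ we have $S\inv eS=\ze e$ and
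$S\inv fS=\ze\inv f$. Thus
$$U^{FS}=\ze\inv(e+f)+O(1),\qquad V^{FS}=4\ze^{-3}(e+f)+O(\ze^{-2}).$$
By Lemma~\ref{criterion} with $h=2$, the point $P$ has type $(1,3)$.

Corollary~\ref{reduction} now shows that the components of $\xi(u)/w$
belong to $\M_3$. Since $\xi_1-i\xi_2=2$ and $\xi_3=2u$, so do $1/w$ and
$u/w$. Hence so does their quotient $u$.

\subsection{The Drinfeld--Sokolov Equations.}

Let $\g$ be a simple Lie algebra with Coxeter number $h$, realized by
matrices through the adjoint representation. Let $\bb$ be a Borel
subalgebra with nilradical $\n$. Let $f$ be the sum of the negative
Chevalley generators, $e_{\max}$ a highest root vector, and
$\Lambda=f+ze_{\max}$. We use the principal gradation of $\g((z\inv))$,
in which a root vector has degree equal to its height and $\deg z=-h$.
The centralizer $\mathfrak a$ of $\Lambda$ is abelian and graded. Fix a
nonzero element $\Lambda_m\in\mathfrak a$ of degree $-m<0$.

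\subsubsection{}\label{DSfacts}
We recall the construction of the hierarchy from \cite[\S~6]{DS} (see
also \cite[\S\S~7--8]{BF}). Choose a graded complement $\mathfrak v$ to
$[f,\n]$ in $\bb$, and let $b$ be a $\bb$--valued function.
\begin{enumerate}
\item[(1)] Under gauge transformations with values in $\exp\n$, the
matrix $f+b$ is equivalent to a unique $f+b_{\rm can}$ with
$b_{\rm can}\in\mathfrak v$. The components of $b_{\rm can}$ are
differential polynomials in those of $b$.
\item[(2)] Put $U=\Lambda+b$. There is a series $M$, the exponential of a
sum of terms of positive degree, such that $U^M=\Lambda+a$, where $a$ is
a sum of terms of positive degree in $\mathfrak a$. The coefficients of
$M$ and $a$ are differential polynomials in $b$.
\item[(3)] The $m$th Drinfeld--Sokolov equation, for a
$\mathfrak v$--valued function $b$, is the equation \eqref{zc} with
$V=(M\Lambda_mM\inv)_{\rm pol}+V_0$. Here the subscript denotes the
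polynomial part in $z$, and $V_0$ is a certain $\n$--valued differential
polynomial in $b$.
\end{enumerate}

\subsubsection{Theorem.}\label{DSthm}
Let $m>1$ be prime to $h$. Then the components of every holomorphic
solution of the $m$th Drinfeld--Sokolov equation on $\Omega$ belong to
$\M_{2m/(m-1)}$.

\subsubsection{Proof.}
Here $X=\mathbb P^1$ and $D=\{\infty\}$. Put
$\wh G=M\exp\int_0^xa\,dx$. The terms of positive degree make up
$\n+z\inv\g[[z\inv]]$. So $\wh G$ is a power series in $z\inv$ whose
constant term $G_\infty$ takes values in $\exp\n$. We have
$U^{\wh G}=\Lambda$, and $V^{\wh G}-\Lambda_m$ consists of terms of
positive degree.

Let $z=\ze^{-h}$, and let $S(\ze)$ act on the root spaces of height $j$
by $\ze^{-j}$ and on the Cartan subalgebra by $1$. For $Z$ of degree $j$
we have $S\inv ZS=\ze^jZ|_{z=1}$. Thus
$$U^{\wh GS}=\ze\inv u_0,\qquad V^{\wh GS}=\ze^{-m}v+O(\ze),\qquad
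u_0=\Lambda|_{z=1},\quad v=\Lambda_m|_{z=1}.$$
By a theorem of Kostant \cite{Ko}, $u_0$ is regular semisimple, and for
$\omega=e^{2\pi i/h}$ the automorphism $S(\omega)$ acts on its
centralizer $\mathfrak t$ as a Coxeter element. The vectors
$u_0,v\in\mathfrak t$ have eigenvalues $\omega$ and $\omega^m$. The
eigenvalue $\omega$ is simple, and the Coxeter element preserves the
rational span of the coroots. Since $m$ is prime to $h$, the lines
$\C u_0$ and $\C v$ are Galois conjugate. So a difference of two weights
of the adjoint representation vanishes on $u_0$ if and only if it
vanishes on $v$. In other words, $u_0$ and $v$ have the same eigenspaces,
and $\infty$ has type $(1,m)$.

Apply Theorem~\ref{main} with $Q_0=\{z=0\}$ and $\rho=2m/(m-1)$. The
matrix $F=\Phi(Q_0)\inv G_\infty$ belongs to $\M_\rho$ and is invertible
on $\Omega$. Hence $-F\inv F_x=(f+b)^{G_\infty}$ belongs to $\M_\rho$.
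This matrix has the form $f+\wt b$ with $\wt b\in\bb$, and
$\wt b_{\rm can}=b$. The theorem follows from \S~\ref{DSfacts},(1).

\subsection{Reductions.}

Suppose that a system of ordinary differential equations in $x$ is solved
for its highest derivatives, and depends holomorphically on its
arguments and on a parameter $t$. It is called \emph{invariant} under an
evolution equation if its $t$--derivative, computed by means of that
equation, vanishes as a consequence of the system. Stationary equations
of symmetries are the main examples. By \cite[Theorem~1]{DSS}, any
initial data for an invariant system at $(x_0,t_0)$ are attained by a
local holomorphic solution of both the system and the evolution
equation. We obtain the statement conjectured in \cite{ARS} in the
following form.

\subsubsection{Corollary.}
Let a system of ordinary differential equations be invariant under one of
the equations of Theorems~\ref{LLthm}, \ref{KNthm} and \ref{DSthm}. Then
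for each value of $t$, all its solutions are meromorphic on $\C$, and
they satisfy the growth bound of the corresponding theorem.

\subsubsection{Concluding Remarks.}
\begin{enumerate}
\item[(1)] The inequality $l<m$ is essential. When $V=U$, the equation
\eqref{zc} says only that $U$ is a function of $x+t$.

\item[(2)] The nondegeneracy of $v$ is essential too. For
$\g=\mathfrak{sl}_n$ the $m$th equation is
$L_t=[(L^{m/n})_+,L]$, where $L$ is a scalar operator of order $n$. If
$d=\gcd(m,n)>1$, then $L=L_0^{n/d}$ is a stationary solution for every
operator $L_0=\pa_x^d+a_2(x)\pa_x^{d-2}+\dots+a_d(x)$. The coefficient
$a_2$ may have a natural boundary. So for $\mathfrak{sl}_n$ the condition
on $m$ in Theorem~\ref{DSthm} is necessary as well as sufficient.

\item[(3)] For the KdV equation, Theorem~\ref{DSthm} gives order at most
$3$, and this cannot be improved. Indeed, a solution of the second
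Painlev\'e equation $y''=2y^3+xy+\alpha$ gives a similarity solution of
KdV with profile $u=y'+y^2$. The functions $u$ and $y$ have the same
order, because $u'=\alpha+(x+2u)y$, and the general $y$ has order $3$
\cite{St}. We have not determined whether the bounds in
Theorems~\ref{LLthm} and \ref{KNthm} are attained.
\end{enumerate}

\end{document}
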